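\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{teoremA}{Theorem A}
\newtheorem*{teoremB}{Theorem B}
\newtheorem*{teoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\com}{\mathbb{C}}
\newcommand{\wcom}{\widehat{\mathbb{C}}}
\newcommand{\dis}{\mathbb{D}}
\newcommand{\Conn}{\operatorname{Conn}}
\newcommand{\Int}{\operatorname{Int}}

\title[Cubic maps with Fatou components of large connectivity]{Cubic rational maps with Fatou components of arbitrarily large connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study an explicit family of cubic singular perturbations of $1-1/z^2$. We prove that it contains hyperbolic maps whose Fatou components are all finitely connected and have precisely the connectivities $1$, $2$ and $2^k+2$, $k\geq 0$. We deduce that a rational map of degree $d$ can have Fatou components of arbitrarily large finite connectivity if and only if $d\geq 3$. The examples of Canela and of Canela, Jarque and Paraschiv have degree at least $6$. We also show that exactly five sets occur as the set of finite connectivities of a cubic rational map without Herman rings. In particular, for these maps one component of connectivity $4$ forces components of arbitrarily large finite connectivity.
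\end{abstract}

\maketitle

\section{Introduction}

Let $f:\wcom\to\wcom$ be a rational map of degree at least $2$. Its Fatou set $\mathcal{F}(f)$ is the largest open set on which the iterates $f^n$ form a normal family, and its Julia set is $\mathcal{J}(f)=\wcom\setminus\mathcal{F}(f)$. The map $f$ sends each Fatou component, that is, each connected component of $\mathcal{F}(f)$, properly onto a Fatou component. By Sullivan's theorem \cite{Su}, the orbit of a Fatou component ends in a cycle. This cycle is the immediate basin of an attracting or parabolic periodic orbit, or consists of Siegel disks or of Herman rings. The map is hyperbolic if every critical orbit converges to an attracting cycle. Background can be found in \cite{Bear} and \cite{Mi1}.

The connectivity $m(V)$ of a domain $V\subset\wcom$ is the number of components of its boundary or, equivalently, of its complement. Herman rings have connectivity $2$, and all other periodic Fatou components have connectivity $1$ or $\infty$ (see \cite{Bear}). Other values can thus only be taken by strictly preperiodic components. We are interested in the set
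$$\Conn(f)=\{m(V)\;|\; V \text{ is a Fatou component of } f \text{ and } m(V)<\infty\}.$$
An example suggested by Shishikura in which this set contains numbers greater than $2$ appears in \cite{Bear}. Baker, Kotus and L\"u \cite{BKL} showed by surgery that every positive integer belongs to $\Conn(f)$ for some $f$, and explicit examples were given by Qiao and Gao \cite{QG} and by Stiemer \cite{Sti}. In those constructions the degree grows with the prescribed connectivity.

The first maps for which $\Conn(f)$ is infinite are due to Canela \cite{Can1,Can2}. They are singular perturbations, in the tradition of McMullen's maps $z^n+\lambda/z^d$ \cite{McM}, and are given by
$$B_{a,\lambda}(z)=z^3\frac{z-a}{1-\overline{a}z}+\frac{\lambda}{z^2},\qquad 0<|a|<1,\quad \lambda\neq0.$$

\begin{thm}[{\cite[Theorem A]{Can2}}]\label{thmcanela}
The degree $6$ family $B_{a,\lambda}$ contains maps $f_1,f_2,f_3$, all of whose Fatou components are finitely connected, such that $\Conn(f_1)\subset\{1,2\}$, $\Conn(f_2)\subset\{1,2,3\}$, and $\Conn(f_3)$ is infinite.
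\end{thm}

Canela, Jarque and Paraschiv \cite{CJP} extended the construction to a larger class of singular perturbations, of degree $n+d+1$ with $1/n+1/d<1$. They proved that the connectivities greater than $2$ of their examples have the form $(n+1)^id^jn^\ell+2$, and studied which exponents occur. The degree is again at least $6$. (The introduction of \cite{CJP} also reports an independent family, attributed there to Hiroyuki, which we have not seen.) On the other hand, the Julia set of a quadratic rational map is either connected or a Cantor set (see \cite{Mi2}), so $\Conn(f)\subset\{1\}$ in degree $2$.

The purpose of this paper is to close the gap between these degrees. We consider the maps
\begin{equation}\label{eqfamily}
R_{a,\lambda}(z)=\frac{z+1}{z^2}\left(z-1+a+\frac{(1+2a)\lambda}{z-1-2\lambda}\right),
\end{equation}
where $a,\lambda\in\com^*=\com\setminus\{0\}$ are small. They are singular perturbations of the quadratic map $1-1/z^2$ by one simple pole. Our first result shows that the three behaviours of Theorem~\ref{thmcanela} take place in degree $3$, and gives the exact connectivities. Let
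$$\mathcal{N}=\{1,2\}\cup\{2^k+2\;|\;k\geq0\}=\{1,2,3,4,6,10,18,34,\dots\}.$$

\begin{teoremA}
There are parameters $(a_i,\lambda_i)$, $i=1,2,3$, such that $R_{a_i,\lambda_i}$ is a hyperbolic rational map of degree $3$, all its Fatou components are finitely connected, and the following hold.
\begin{enumerate}[a)]
\item $\Conn(R_{a_1,\lambda_1})=\{1,2\}$.
\item $\Conn(R_{a_2,\lambda_2})=\{1,2,3\}$.
\item $\Conn(R_{a_3,\lambda_3})=\mathcal{N}$.
\end{enumerate}
Moreover, one can take $(a_3,\lambda_3)=(t^9,t^{16})$ for every sufficiently small $t\in\com^*$.
\end{teoremA}

These three sets are not particular to the family $R_{a,\lambda}$. The next theorem applies to all cubic maps without Herman rings, hyperbolic or not.

\begin{teoremB}
Let $f$ be a rational map of degree $3$ without Herman rings. Then $\Conn(f)$ is one of the sets
$$\emptyset,\qquad\{1\},\qquad\{1,2\},\qquad\{1,2,3\},\qquad\mathcal{N}.$$
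Each of them is realized by a hyperbolic map of degree $3$.
\end{teoremB}

Thus the single map $R_{t^9,t^{16}}$ displays every finite connectivity which is possible in this class. We do not classify the connectivities of cubic maps with Herman rings. Our last result determines the degrees in which $\Conn(f)$ can be infinite.

\begin{teoremC}
There is a rational map of degree $d\geq2$ with Fatou components of arbitrarily large finite connectivity if and only if $d\geq3$. For each $d\geq3$ the map can be chosen hyperbolic and with all its Fatou components finitely connected.
\end{teoremC}

Our construction builds on several earlier ideas. The mechanism which makes connectivities grow is Canela's: a critical point is placed in a preimage of an annular Fatou component, and the resulting triply connected component is pulled back. Cubic singular perturbations of $1/(z-1)^2$, which is conjugate to $1-1/z^2$, were introduced by Godillon \cite{God} to obtain buried Julia components. His maps also have a superattracting cycle of period $4$, but both critical points of the quadratic map remain periodic, which rules out finite connectivities greater than $2$ (see Proposition~\ref{structure}). We use a different cycle, which contains a single critical point. The choice of this cycle and of the exponents $9$ and $16$ was guided by the weighted trees of Shishikura \cite{Sh}. Luo \cite{Luo} has developed such trees into general models for hyperbolic maps with finitely connected Fatou components, has realized these models by surgery, and has applied them to rescaling limits in every degree $d\geq3$. Our proofs work directly with formula \eqref{eqfamily} and use neither trees nor surgery.

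In Section~\ref{prelim} we collect some general tools, including a criterion for $\Conn(f)$ to be infinite. In Section~\ref{cubic} we describe the multiply connected Fatou components of cubic maps. In Section~\ref{family} we study the maps $R_{a,\lambda}$. In Section~\ref{proofs} we control their free critical orbit and prove Theorems A, B and C.

\section{Preliminaries on the connectivity of Fatou components}\label{prelim}

We write $\dis_r=\{|z|<r\}$. Critical points are counted with multiplicity. An \emph{iterated preimage} of a Fatou component $V$ is a component of $f^{-n}(V)$ for some $n\geq1$. We begin by recalling two known results. For the first one see \cite{Bear,Ste}.

\begin{thm}[Riemann--Hurwitz formula]\label{RH}
Let $f$ be a rational map, $V$ a domain, and $U$ a component of $f^{-1}(V)$. Suppose that $f:U\to V$ has degree $k$ and $r$ critical points. Then $m(V)\leq m(U)\leq k\,m(V)$ and, if these connectivities are finite,
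$$m(U)-2=k\,(m(V)-2)+r.$$
\end{thm}

In particular, if $V$ is simply connected and $U$ is not, then $k\geq2$ and $r\geq2$.

A point is recurrent if it belongs to its own $\omega$-limit set. The first part of the next theorem is classical (see \cite{Mi1}). The second is due to Ma\~n\'e \cite{Ma}.

\begin{thm}\label{critical}
The immediate basin of an attracting or parabolic cycle contains a critical point. A rational map with a Siegel disk has a recurrent critical point in its Julia set.
\end{thm}

We also use the standard fact that if all critical orbits converge to one attracting cycle, then the Fatou set is the basin of this cycle (see \cite[\S19]{Mi1}). If, in addition, one component of the immediate basin is simply connected, then all Fatou components are finitely connected by Theorem~\ref{RH}. The following lemma gives an open condition which guarantees this simple connectivity.

\begin{lemma}\label{trap}
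Let $g$ be an iterate of a rational map $f$ and let $r>0$. Assume that $g$ has no pole in $\overline{\dis}_{2r}$, that $|g|<r/2$ on $\overline{\dis}_{r/2}$, and that $|g|>2r$ on $\partial\dis_{2r}$. Then there is a simply connected component $T$ of the immediate basin of an attracting cycle of $f$ such that $\dis_{r/2}\subset T\subset\dis_{2r}$.
\end{lemma}

\begin{proof}
By the Schwarz lemma, $g$ has an attracting fixed point in $\dis_{r/2}$ which attracts this whole disk. Its immediate basin $T$ is the increasing union of the components $V_n$ of $g^{-n}(\dis_{r/2})$ which contain $\dis_{r/2}$. If $V_n\subset\dis_{2r}$, then $V_{n+1}$ does not meet $\partial\dis_{2r}$, so $V_{n+1}\subset\dis_{2r}$. Hence $T\subset\dis_{2r}$.

Let $\gamma\subset T$ be a Jordan curve and let $\Int(\gamma)$ be the bounded component of its complement. Since $g^n(\gamma)\subset\dis_{2r}$ for all $n$, induction and the maximum principle give $g^n(\Int(\gamma))\subset\dis_{2r}$ for all $n$. By Montel's theorem $\Int(\gamma)$ lies in the Fatou set, and therefore in $T$.
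\end{proof}

\begin{defin}
A domain $V$ \emph{separates} two points, or two connected sets, if they lie in different components of $\wcom\setminus V$. Equivalently, they are disjoint from $V$ and lie on different sides of some smooth Jordan curve contained in $V$.
\end{defin}

\begin{lemma}\label{separation}
Let $g$ be a non-constant rational map. If a domain $V$ separates $g(x)$ and $g(y)$, then some component of $g^{-1}(V)$ separates $x$ and $y$.
\end{lemma}

\begin{proof}
Take a smooth Jordan curve $\gamma\subset V$ which avoids the critical values of $g$ and has $g(x)$ and $g(y)$ on different sides. Then $g^{-1}(\gamma)$ is a finite union of disjoint Jordan curves, and it meets every path from $x$ to $y$. Hence one of these curves has $x$ and $y$ on different sides. The component of $g^{-1}(V)$ which contains this curve contains neither $x$ nor $y$, so it separates them.
\end{proof}

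The next criterion rests on the classical argument with moduli of annuli which underlies Thurston obstructions.

\begin{propo}\label{criterion}
Let $f$ be a rational map. If a Fatou component of finite connectivity at least $3$ separates two periodic Fatou components $Y$ and $Z$, then $\Conn(f)$ is infinite.
\end{propo}

\begin{proof}
Suppose that $\Conn(f)$ is finite. Among the finitely connected Fatou components which separate $Y$ and $Z$, let $V$ have the largest connectivity. Since $3\leq m(V)<\infty$, the component $V$ is not periodic. Let $E\subset V$ be an annulus which separates $Y$ and $Z$, and let $p$ be a common period of $Y$ and $Z$.

Fix $y\in Y$ and $z\in Z$. By Lemma~\ref{separation}, for each $n\geq1$ some component $E_n$ of $f^{-np}(E)$ separates $y$ and $z$. Let $V_n$ be the Fatou component which contains $E_n$. Since $f^{np}(V_n)=V$ and $V$ is not periodic, the components $V_n$ are pairwise distinct and differ from $Y$ and $Z$. So both $E_n$ and $V_n$ separate $Y$ and $Z$. If $k_n$ is the degree of $f^{np}:V_n\to V$, then
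$$m(V)-2\geq m(V_n)-2\geq k_n\,(m(V)-2).$$
Thus $k_n=1$, and $E_n$ has the same modulus as $E$.

Now fix closed round disks in $Y$ and in $Z$. The complement of their union is an annulus of finite modulus, and it contains the infinitely many disjoint essential annuli $E_n$. This contradicts the Gr\"otzsch inequality (see \cite[Appendix B]{Mi1}).
\end{proof}

\section{Annular dynamics of cubic rational maps}\label{cubic}

Throughout this section $f$ is a rational map of degree $3$ without Herman rings. We denote by $\mathcal{M}$ the collection of its Fatou components $V$ with $2\leq m(V)<\infty$, and we assume that $\mathcal{M}\neq\emptyset$. We first show that all members of $\mathcal{M}$ come from a single annulus (Proposition~\ref{structure}). We then compute the degree of $f$ on those of connectivity greater than $2$ (Proposition~\ref{degrees}), and finally we prove that connectivity $4$ forces $\Conn(f)=\mathcal{N}$ (Theorem~\ref{gap}).

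The orbit of any member of $\mathcal{M}$ ends in a cycle of finitely connected components. These are simply connected, since there are no Herman rings. In particular, no member of $\mathcal{M}$ is periodic. We fix one member of $\mathcal{M}$ and denote by $\mathcal{T}$ the union of the components of the cycle on which it lands. By Theorem~\ref{critical} we can fix a critical point $c_0$ such that
\begin{equation}\label{eqc0}
c_0\in\mathcal{T},\qquad\text{or}\qquad c_0\in\mathcal{J}(f)\text{ and $c_0$ is recurrent.}
\end{equation}
In both cases the orbit of $c_0$, including $c_0$ itself, meets no member of $\mathcal{M}$.

\begin{propo}\label{structure}
There is a unique $A_0\in\mathcal{M}$ such that $f(A_0)$ is simply connected. It is doubly connected, and the other members of $\mathcal{M}$ are its iterated preimages. Moreover, exactly one of the following holds.
\begin{enumerate}[a)]
\item No iterated preimage of $A_0$ contains a critical point, and $\Conn(f)=\{1,2\}$.
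\item An iterated preimage $U_c$ of $A_0$ contains a critical point $c$. Then $f$ has degree $2$ on $A_0$, and the four critical points of $f$ are $c_0$, $c$ and two points of $A_0$. The component $U_c$ is triply connected, and every member of $\mathcal{M}$ other than $U_c$ and its iterated preimages is doubly connected.
\end{enumerate}
\end{propo}

\begin{proof}
The map $f$ has four critical points, one of which is $c_0$. So the members of $\mathcal{M}$ contain at most three critical points altogether. The orbit of any member of $\mathcal{M}$ has a last multiply connected component, and this one contains at least two critical points by Theorem~\ref{RH}. Hence it is the same component $A_0$ for all members of $\mathcal{M}$. Conversely, all iterated preimages of $A_0$ belong to $\mathcal{M}$ by Theorem~\ref{RH}.

Let $k$ be the degree of $f$ on $A_0$ and let $r$ be the number of critical points in $A_0$. Then $2\leq m(A_0)\leq k$ and $m(A_0)+k-2=r\leq3$. It follows that $m(A_0)=2$ and $k=r\in\{2,3\}$.

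A preimage of a doubly connected component is doubly connected if it contains no critical point, and triply connected if it contains exactly one. This gives a) when no iterated preimage of $A_0$ contains a critical point. Otherwise $r=2$ and the iterated preimages of $A_0$ contain exactly one critical point altogether, which gives b).
\end{proof}

\begin{propo}\label{degrees}
Assume that case b) of Proposition~\ref{structure} holds, and let $V$ be an iterated preimage of $U_c$. Then $f:V\to f(V)$ is an unbranched covering. Its degree is $2$ if $V$ separates $c$ and $c_0$, and is $1$ otherwise.
\end{propo}

\begin{proof}
The component $V$ contains no critical point, since it differs from $U_c$ and $A_0$ and does not contain $c_0$.

Let $D=f(A_0)$. Then $f^{-1}(D)$ consists of $A_0$ and of one component on which $f$ is injective. Take a closed topological disk $\Delta\subset D$, with smooth boundary, whose interior contains the two critical values of $f|_{A_0}$. Then $f^{-1}(\Delta)$ is the disjoint union of a closed annulus and a closed disk, and contains neither $c$ nor $c_0$. Its complement consists of an open disk $X_1$ and an open annulus $X_2$. Both are mapped properly onto the disk $\wcom\setminus\Delta$, with degrees which add up to $3$. The degree on $X_2$ cannot be $1$. So $f$ has degree $1$ on $X_1$ and degree $2$ on $X_2$, and $c,c_0\in X_2$.

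Since $f(V)$ is multiply connected, it is disjoint from $D$. Hence $V\subset X_1$ or $V\subset X_2$. If $V\subset X_1$, then $f$ is injective on $V$. In this case $V$ does not separate $c$ and $c_0$, because both lie in the connected set $\wcom\setminus X_1$.

Assume that $V\subset X_2$. Each boundary curve of $X_2$ is mapped homeomorphically onto $\partial\Delta$. By mapping each component of $\wcom\setminus X_2$ homeomorphically onto $\Delta$, we extend $f|_{X_2}$ to a branched covering of the sphere of degree $2$ with critical points $c$ and $c_0$. After topological changes of coordinates in the domain and in the range, this covering is $z\mapsto z^2$, with $c=0$ and $c_0=\infty$. In these coordinates $V\subset\com^*$, and both $V$ and $-V$ are components of the preimage of $f(V)$. So the degree on $V$ is $2$ if $V=-V$, and is $1$ otherwise.

If $V=-V$, a path in $V$ from a point $z$ to $-z$, followed by its negative, is a loop with odd winding number about $0$. Hence $V$ separates $0$ and $\infty$. Conversely, suppose that $V$ contains a Jordan curve $\gamma$ surrounding $0$. The curves $\gamma$ and $-\gamma$ both surround $0$ and have the same maximal modulus, so they intersect. Therefore $V=-V$.
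\end{proof}

\begin{thm}\label{gap}
If case b) of Proposition~\ref{structure} holds, then either $\Conn(f)=\{1,2,3\}$ or $\Conn(f)=\mathcal{N}$.
\end{thm}

\begin{proof}
Let $V$ be an iterated preimage of $U_c$. By Proposition~\ref{degrees} and Theorem~\ref{RH},
\begin{equation}\label{eqdoubling}
m(V)-2=\begin{cases}2\,\big(m(f(V))-2\big)&\text{if $V$ separates $c$ and $c_0$,}\\ m(f(V))-2&\text{otherwise.}\end{cases}
\end{equation}
Since $m(U_c)=3$, we obtain $\{1,2,3\}\subset\Conn(f)\subset\mathcal{N}$. Moreover, the orbit of a component of connectivity $2^k+2$ contains components of connectivity $2^i+2$ for all $0\leq i\leq k$. So $\Conn(f)=\mathcal{N}$ whenever $\Conn(f)$ is infinite. It remains to exclude that $\Conn(f)$ has a maximum $M\geq4$.

Suppose that it does. Following the orbit of a component of connectivity $M$, we find a component $V$ with $m(V)=M>m(f(V))$. Then $f^j(V)=U_c$ for some $j\geq1$, and $V$ separates $c$ and $c_0$ by \eqref{eqdoubling}. By \eqref{eqdoubling} and the maximality of $M$,
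\begin{equation}\label{eqnosep}
\text{no iterated preimage of $V$ separates $c$ and $c_0$.}
\end{equation}
By Proposition~\ref{criterion}, the set $\mathcal{T}$ is contained in a single component $K$ of $\wcom\setminus V$.

We claim that $f^n(c_0)\in K$ for all $n\geq0$. This is clear if $c_0\in\mathcal{T}$, so by \eqref{eqc0} we may assume that $c_0$ is a recurrent point of $\mathcal{J}(f)$. For all large $n$ we have $f^n(c)\in\mathcal{T}\subset K$ and $f^n(c_0)\notin V$. By Lemma~\ref{separation} and \eqref{eqnosep}, $V$ does not separate these two points. Hence $f^n(c_0)\in K$ for all large $n$. As $K$ is closed, it contains the $\omega$-limit set of $c_0$, which in turn contains the whole orbit of $c_0$. This proves the claim.

In particular $c_0\in K$, so $c$ lies in a different component $K'$ of $\wcom\setminus V$. Choose $x\in V$ with $f^j(x)=c$. Then $V$ separates $f^j(x)\in K'$ and $f^j(c_0)\in K$. By Lemma~\ref{separation}, some component $V'$ of $f^{-j}(V)$ contains a Jordan curve $\gamma$ which has $x$ and $c_0$ on different sides. Since $V$ is not periodic, $\gamma$ is disjoint from $V$. The connected set $V\cup K$ contains $x$ and $c_0$, so it meets $\gamma$. Therefore $\gamma$ meets $K$, and hence $\gamma\subset K$. It follows that $\gamma$ is disjoint from the connected set $V\cup K'$, so $x$ and $c$ lie on the same side of $\gamma$. Thus $c$ and $c_0$ lie on different sides of $\gamma$. As $V'$ contains no critical point, it separates $c$ and $c_0$. This contradicts \eqref{eqnosep}.
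\end{proof}

\section{Dynamics of the singular perturbations}\label{family}

We now turn to the maps $R=R_{a,\lambda}$ of \eqref{eqfamily}. For small $a$ and small $\lambda\neq0$, the poles of $R$ are a double pole at $0$ and a simple pole at $1+2\lambda$, so $R$ has degree $3$. Direct substitution shows that $R$ has the superattracting cycle
\begin{equation}\label{eqcycle}
0\longmapsto\infty\longmapsto1\longmapsto-1\longmapsto0.
\end{equation}
In this section we describe the immediate basin of this cycle, find an annular Fatou component, and locate the free critical point. We start with the local form of $R$ along the cycle. Near the point $1$ we use the coordinate $z=1+\lambda w$, in which
\begin{equation}\label{eqnearone}
R(1+\lambda w)=\frac{2+\lambda w}{(1+\lambda w)^2}\left(\lambda w+a+\frac{1+2a}{w-2}\right).
\end{equation}
As $(a,\lambda)\to(0,0)$, this converges to $2/(w-2)$ uniformly on compact subsets of $\com\setminus\{2\}$.

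\begin{lemma}\label{local}
There are functions $e_1,e_2,e_3$, holomorphic near the origin of $\com^3$ and equal to $1$ at the origin, such that for $\lambda\neq0$
\begin{align*}
1/R(z)&=-z^2\,e_1(a,\lambda,z),\\
R(1/y)&=1+ay-y^2\,e_2(a,\lambda,y),\\
R^2(1+\lambda w)&=w\,e_3(a,\lambda,w).
\end{align*}
\end{lemma}

\begin{proof}
The function $z^2R(z)$ is holomorphic in $(a,\lambda,z)$ near the origin, where it takes the value $-1$. This gives $e_1$. Substituting $z=1/y$ in \eqref{eqfamily} we get the second identity with
$$e_2=1-a-\frac{(1+2a)\lambda(1+y)}{1-(1+2\lambda)y}.$$
The right hand side of \eqref{eqnearone} is holomorphic in $(a,\lambda,w)$ near the origin and equals $-1$ when $w=0$. Also, $R_{a,\lambda}(z)$ is holomorphic in $(a,\lambda,z)$ near $(0,0,-1)$ and vanishes when $z=-1$. So the composition is holomorphic near the origin and is divisible by $w$. For $a=\lambda=0$ it equals $1-(w-2)^2/4=w-w^2/4$. This gives $e_3$.
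\end{proof}

The relevant parameters are those for which $|a|$ is much larger than $|\lambda|^{2/3}$ and much smaller than $|\lambda|^{1/2}$. Accordingly, from now on we write
\begin{equation}\label{eqparam}
a=\alpha^2\beta,\qquad\lambda=\alpha^3\beta^2,\qquad\rho=-\alpha\beta,\qquad\text{with }\alpha,\beta\in\com^*.
\end{equation}
Notice that $a^2=\alpha\lambda$, $|a|=|\alpha||\rho|$ and $|\lambda|=|a||\rho|$. The symbol $o(1)$ denotes a quantity which tends to $0$ as $(\alpha,\beta)\to(0,0)$, uniformly for the remaining variables in the stated range. The following three propositions hold whenever $|\alpha|$ and $|\beta|$ are both small enough. No relation between $\alpha$ and $\beta$ is required.

We denote by $T_0,T_1,T_2,T_3$ the four Fatou components which contain $0,\infty,1,-1$, respectively, and by $\mathcal{T}$ their union.

\begin{propo}\label{basin}
For $z=\rho\zeta$ with $|\zeta|\leq2$ we have
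\begin{equation}\label{eqreturn}
\begin{aligned}
1/R(z)&=o(1),&\qquad R^2(z)&=1+\lambda\cdot o(1),\\
R^3(z)&=-1+o(1),&\qquad R^4(z)&=\rho\,(\zeta^2+o(1)).
\end{aligned}
\end{equation}
The components $T_0,\dots,T_3$ are simply connected, and $\dis_{|\rho|/2}\subset T_0\subset\dis_{2|\rho|}$.
\end{propo}

\begin{proof}
By Lemma~\ref{local}, $y=1/R(z)=-\rho^2\zeta^2e_1$. Since $-a\rho^2/\lambda=\rho$ and $-\rho^4/\lambda=\rho\beta$, we obtain $R^2(z)=1+\lambda w$ with
$$w=\frac{ay-y^2e_2}{\lambda}=\rho\,\big(\zeta^2e_1+\beta\zeta^4e_1^2e_2\big)=\rho\,(\zeta^2+o(1)).$$
Then $R^3(z)=-1+o(1)$ by \eqref{eqnearone}, and $R^4(z)=we_3=\rho\,(\zeta^2+o(1))$. Hence Lemma~\ref{trap} applies with $g=R^4$ and $r=|\rho|$, which proves the statements on $T_0$. The images of $T_0$ are simply connected by Theorem~\ref{RH}.
\end{proof}

\begin{propo}\label{annulus}
The round annulus
$$\mathbb{A}=\{z\;|\;10|a|\leq|z-1|\leq|\rho|/10\}$$
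is contained in a doubly connected Fatou component $A_0$. This component contains two critical points and is mapped with degree $2$ onto $T_0$.
\end{propo}

\begin{proof}
Since $|a|=|\alpha||\rho|$, the inner radius of $\mathbb{A}$ is smaller than the outer one. For $z\in\mathbb{A}$ we have $|\lambda|/|z-1|\leq|\rho|/10$, and in particular $z-1-2\lambda=(z-1)(1+o(1))$. Thus \eqref{eqfamily} gives
$$|R(z)|\leq(2+o(1))\left(\frac{|\rho|}{10}+|\alpha||\rho|+(1+o(1))\frac{|\rho|}{10}\right)<\frac{|\rho|}{2}.$$
So $\mathbb{A}$ lies in a Fatou component $A_0$ with $R(A_0)=T_0$. The points $0$ and $1$ do not belong to $A_0$, because their images do not belong to $T_0$. They lie on different sides of $\mathbb{A}$, so $A_0$ is multiply connected. In particular $A_0\neq T_3$. As $T_3$ is also mapped onto $T_0$, the degree $k$ of $R$ on $A_0$ is at most $2$. By Theorem~\ref{RH} we have $2\leq m(A_0)\leq k\leq2$, and $A_0$ contains two critical points.
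\end{proof}

\begin{propo}\label{free}
The only critical point of $R$ outside $A_0\cup\{0\}$ is simple and has the form $c=1/(a\eta_c)$, where $\eta_c=1/2+o(1)$ depends holomorphically on the parameters. Moreover, for $z=1/(a\eta)$ with $|\eta|\leq1$ we have
\begin{equation}\label{eqfive}
1/R^4(z)=o(1),\qquad R^5(z)=1-\alpha^4\big((\eta-\eta^2)^4+o(1)\big).
\end{equation}
\end{propo}

\begin{proof}
Let $h(\eta)=\eta-\eta^2$. By Lemma~\ref{local},
$$\frac{R(z)-1}{a^2}=\eta-\eta^2e_2(a,\lambda,a\eta).$$
The right hand side is holomorphic for $|\eta|<2$ and $(a,\lambda)$ near $(0,0)$, and equals $h(\eta)$ when $a=\lambda=0$. By the implicit function theorem, the simple critical point $1/2$ of $h$ has a holomorphic continuation $\eta_c$. The corresponding critical point $c$ of $R$ satisfies $R(c)=1+o(1)$, so $c\notin A_0\cup\{0\}$. This accounts for all four critical points.

Since $a^2=\alpha\lambda$, we have $R(z)=1+\lambda w$ with $w=\alpha\,(h(\eta)+o(1))$. Applying Lemma~\ref{local} repeatedly, we obtain
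\begin{gather*}
R^3(z)=\alpha\,(h(\eta)+o(1)),\qquad y=1/R^4(z)=-\alpha^2\big(h(\eta)^2+o(1)\big),\\
R^5(z)=1+ay-y^2e_2=1-\alpha^4\big(h(\eta)^4+o(1)\big).
\end{gather*}
In the last step we used that $ay=O(\alpha^4\beta)$.
\end{proof}

\section{The free critical orbit: proof of Theorems A, B and C}\label{proofs}

The three critical points of $R$ other than $c$ are mapped into $\mathcal{T}$. Suppose that the orbit of $c$ also enters $\mathcal{T}$. Then $R$ is hyperbolic, it has no Herman rings, and all its Fatou components are finitely connected. The results of Section~\ref{cubic} then apply, and the annulus $A_0$ of Proposition~\ref{structure} is the one of Proposition~\ref{annulus}. Theorem~A is therefore a consequence of Theorems~\ref{casec} and~\ref{caseab} below.

\begin{thm}\label{casec}
Let $(a,\lambda)=(t^9,t^{16})$ with $t\in\com^*$ small enough. Then $R^5(c)\in A_0$, and the Fatou component $U_c$ which contains $c$ is triply connected and separates $T_0$ and $T_1$. Moreover, $\Conn(R)=\mathcal{N}$.
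\end{thm}

\begin{proof}
These parameters correspond to $\alpha=t^2$ and $\beta=t^5$ in \eqref{eqparam}. Hence
$$\mathbb{A}=\{z\;|\;10|t|^9\leq|z-1|\leq|t|^7/10\}\qquad\text{and}\qquad\alpha^4=t^8.$$
Consider the round annulus $E=\{1/(a\eta)\;|\;1/4\leq|\eta|\leq3/4\}$, which contains $c$. For these values of $\eta$ we have $3/16\leq|\eta-\eta^2|\leq21/16$. By \eqref{eqfive} there is a constant $C>1$ such that, for all small $t$,
$$|t|^8/C\leq|R^5(z)-1|\leq C|t|^8\qquad\text{for all }z\in E.$$
So $R^5(E)\subset\mathbb{A}$ if $t$ is small enough. It follows that $E\subset U_c$ and $R^5(U_c)=A_0$. By Proposition~\ref{structure}, $U_c$ is triply connected. It separates $T_0$ and $T_1$, since $0$ and $\infty$ lie on different sides of $E$. Hence $\Conn(R)$ is infinite by Proposition~\ref{criterion}, and it equals $\mathcal{N}$ by Theorem~\ref{gap}.
\end{proof}

To obtain the other two cases we move $R^5(c)$ to a point whose distance from $1$ is comparable to $|\lambda|$. In the second part of the proof we pull back a Fatou component with its holes filled in, an idea also used in \cite{Can2}.

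\begin{thm}\label{caseab}
Let $S=\{s\;|\;|s+1024|\leq1\}$. For every sufficiently small $\beta\in\com^*$ there are $s_1,s_2\in S$ such that the following hold.
\begin{enumerate}[a)]
\item If $\alpha=s_1\beta^2$, then $R^6(c)=1$ and $\Conn(R)=\{1,2\}$.
\item If $\alpha=s_2\beta^2$, then $R^6(c)\in A_0$ and $\Conn(R)=\{1,2,3\}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\alpha=s\beta^2$ with $s\in S$. Then $\alpha^4=s\lambda$, so \eqref{eqfive} and \eqref{eqnearone} give
\begin{equation}\label{eqsix}
R^5(c)=1+\lambda\left(-\frac{s}{256}+o(1)\right),\qquad R^6(c)=1-\frac{s+1024}{s+512}+o(1),
\end{equation}
uniformly on $S$ as $\beta\to0$. For fixed $\beta$, the point $R^6(c)$ depends holomorphically on $s$. By Rouch\'e's theorem, if $\beta$ is small there is an $s_1\in S$ for which $R^6(c)=1$, and an $s_2\in S$ for which $R^6(c)=1+\beta^4$.

First let $s=s_1$, and suppose that $R^j(c)\in A_0$ for some $j\geq0$. Then $j\leq5$ and $R^{j+1}(c)\in T_0$. Since $R^8(c)=0$ and $T_0$ has period $4$, we must have $j+1=4$. This is impossible, because $R^4(c)$ is close to $\infty$ by \eqref{eqfive} while $T_0\subset\dis_{2|\rho|}$. Hence no iterated preimage of $A_0$ contains a critical point, and $\Conn(R)=\{1,2\}$ by Proposition~\ref{structure}.

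Now let $s=s_2$. The radii of $\mathbb{A}$ are $10|s|^2|\beta|^5$ and $|s||\beta|^3/10$, so $1+\beta^4\in\mathbb{A}$ for small $\beta$. By Proposition~\ref{structure}, $c$ lies in a triply connected component $U_c$ with $R^6(U_c)=A_0$, and it suffices to show that all iterated preimages of $U_c$ are triply connected. We use the following consequence of Theorem~\ref{RH} and of the fact that all critical points but $c$ are mapped into $\mathcal{T}$.
\begin{itemize}
\item[$(*)$] If $X$ is a simply connected domain disjoint from $\mathcal{T}$, then so is every component of $R^{-1}(X)$. A component which does not contain $c$ is mapped conformally onto $X$.
\end{itemize}

Let $\Omega=\{1+\lambda w\;|\;|w-4|<1\}$. This disk contains $R^5(c)$ by \eqref{eqsix}, and it is disjoint from $\mathcal{T}$ by Proposition~\ref{basin}. The maps $R$ converge to $1-1/z^2$ uniformly on compact subsets of $\com\setminus\{0,1\}$. Together with \eqref{eqnearone}, this gives
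$$|R^2(1+\lambda w)|=|w-w^2/4|+o(1)\geq3/4+o(1)\qquad\text{for }|w-4|=1.$$
So $R^2(\partial\Omega)$ is disjoint from $T_0=R^7(U_c)$. Hence $R^5(U_c)$ does not meet $\partial\Omega$, and therefore $R^5(U_c)\subset\Omega$. By $(*)$, the component $U_c$ lies in a simply connected domain disjoint from $\mathcal{T}$. Consequently $\mathcal{T}$ is contained in a single component $K$ of $\wcom\setminus U_c$.

The set $\widehat{U}=\wcom\setminus K$ is a simply connected domain which contains $U_c$, is disjoint from $\mathcal{T}$, and has its boundary in $\mathcal{J}(R)$. It meets $\mathcal{J}(R)$, since it contains the other two components of $\wcom\setminus U_c$. Suppose that a component $X$ of $R^{-n}(\widehat{U})$, $n\geq1$, contains $c$. Since $\partial X\subset\mathcal{J}(R)$, we have $U_c\subset X$. By $(*)$, the set $\wcom\setminus X$ is connected and contains $\mathcal{T}$, so it is contained in $K$. Thus $\widehat{U}\subset X$ and $R^n(\widehat{U})\subset\widehat{U}$. Montel's theorem then gives $\widehat{U}\subset\mathcal{F}(R)$, a contradiction.

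By $(*)$ again, for every $n\geq1$ each component of $R^{-n}(\widehat{U})$ is mapped conformally onto $\widehat{U}$. So all iterated preimages of $U_c$ are triply connected.
\end{proof}

This completes the proof of Theorem~A, and we can now prove Theorem~B.

\begin{proof}[Proof of Theorem B]
If $f$ has no Fatou component $V$ with $2\leq m(V)<\infty$, then $\Conn(f)$ is $\emptyset$ or $\{1\}$. Otherwise it is $\{1,2\}$, $\{1,2,3\}$ or $\mathcal{N}$, by Proposition~\ref{structure} and Theorem~\ref{gap}. These last three sets are realized in Theorem~A. The set $\{1\}$ is realized by $z^3$, and $\emptyset$ by $z^3+10$, whose Julia set is a Cantor set.
\end{proof}

Finally, we raise the degree by means of a second singular perturbation.

\begin{proof}[Proof of Theorem C]
The Julia set of a quadratic rational map is connected or a Cantor set \cite{Mi2}, so its Fatou components have connectivity $1$ or $\infty$. The case $d=3$ is contained in Theorem~A. Let $d\geq4$, and fix a map $R$ as in Theorem~\ref{casec}.

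Each of the three components of $\wcom\setminus U_c$ meets $\mathcal{J}(R)$ in a non-empty, relatively open subset of $\mathcal{J}(R)$. So we can choose repelling periodic points $x_1,x_2,x_3$, one in each of these components. Let $\Gamma\subset U_c$ be a connected finite union of segments such that $x_1,x_2,x_3$ lie in three different components of $\wcom\setminus\Gamma$, and such that $0$ and $\infty$ also lie in different components.

Let $P$ be the closure of the union of the forward orbits of $\Gamma$ and of the critical points, these sets included. The orbits converge uniformly to the cycle \eqref{eqcycle}, so $P$ has zero area. Let $L=\bigcup_{j=0}^3R^j(\overline{\dis}_{2|\rho|})$. By \eqref{eqreturn}, this compact set lies in a small neighbourhood of the cycle. Since $\mathcal{F}(R)$ is open and dense, we can choose $p\in\mathcal{F}(R)\setminus(P\cup L)$ which is not a pole of $R$. The point $p$ is not in the cycle, so it is finite and not periodic. For $\varepsilon\neq0$ the map
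$$f_\varepsilon(z)=R(z)+\frac{\varepsilon}{(z-p)^{d-3}}$$
has degree $d$. As $\varepsilon\to0$, it converges to $R$ in the spherical metric, uniformly on compact subsets of $\wcom\setminus\{p\}$.

Since $p\notin L$, the map $g=f_\varepsilon^4$ satisfies the hypotheses of Lemma~\ref{trap} with $r=|\rho|$ when $\varepsilon$ is small. So $\dis_{|\rho|/2}$ lies in a simply connected component of the immediate basin of an attracting cycle of $f_\varepsilon$. Let $\mathcal{A}_\varepsilon$ be the whole basin of this cycle. Let $Q$ be the compact set formed by $\Gamma$, the critical values of $R$, and $R(p)$. The $R$-orbit of each point of $Q$ avoids $p$ and enters $\dis_{|\rho|/2}$. By compactness, a fixed neighbourhood of $Q$ is contained in $\mathcal{A}_\varepsilon$ for all small $\varepsilon$.

We claim that the critical values of $f_\varepsilon$ accumulate only on $Q$ as $\varepsilon\to0$. Let $z_\varepsilon$ be critical points of $f_\varepsilon$ which converge to a point $z_*$ along a sequence $\varepsilon\to0$. If $z_*\neq p$, then $z_*$ is a critical point of $R$ and $f_\varepsilon(z_\varepsilon)\to R(z_*)\in Q$. If $z_\varepsilon=p$, then $f_\varepsilon(z_\varepsilon)=\infty=R(0)\in Q$. If $z_\varepsilon\to p$ and $z_\varepsilon\neq p$, then the equation $f_\varepsilon'(z_\varepsilon)=0$ yields
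$$f_\varepsilon(z_\varepsilon)=R(z_\varepsilon)+\frac{(z_\varepsilon-p)R'(z_\varepsilon)}{d-3}\longrightarrow R(p)\in Q.$$
This proves the claim. Hence, for small $\varepsilon$, all critical points of $f_\varepsilon$ lie in $\mathcal{A}_\varepsilon$. So $f_\varepsilon$ is hyperbolic and all its Fatou components are finitely connected.

For small $\varepsilon$, the connected set $\Gamma\subset\mathcal{A}_\varepsilon$ lies in one Fatou component $U_\varepsilon$ of $f_\varepsilon$. The orbits of $x_1,x_2,x_3$ avoid $p$, so these points persist as repelling periodic points of $f_\varepsilon$ in three different components of $\wcom\setminus\Gamma$. Therefore $3\leq m(U_\varepsilon)<\infty$, and $U_\varepsilon$ is not periodic. The points $0$ and $f_\varepsilon(0)=\infty$ belong to periodic Fatou components of $f_\varepsilon$, and $U_\varepsilon$ separates these components because it contains $\Gamma$. By Proposition~\ref{criterion}, $\Conn(f_\varepsilon)$ is infinite.
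\end{proof}

\end{document}
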